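\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Core partitions into distinct parts and the limits of exact enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Straub asked for the number of $(s,t)$-core partitions into distinct parts,
for arbitrary coprime $s$ and $t$. The answer was known for $t=ds\pm1$ and for
$t=s+2$. We study the problem along the lines $at-bs=r$, where $a$ and $b$ are
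any coprime positive integers. We prove that the generating function is
rational if $|r|=1$ and algebraic if $|r|\le3$. If $|r|=4$, it is
differentially algebraic but not D-finite.

In particular, the numbers of $(s,s+4)$-core partitions into distinct parts
satisfy no linear recurrence with polynomial coefficients. It also follows
that no formula in binomial coefficients and finite sums answers Straub's
question, even if $t/s$ is confined to an arbitrarily short interval.
\end{abstract}

\section{Introduction}

A partition is \emph{$t$-core} if none of its hook lengths equals $t$, and
\emph{$(s,t)$-core} if it is both $s$-core and $t$-core. For coprime $s$ and
$t$, Anderson \cite{anderson} showed that there are exactly
\[
  \frac{1}{s+t}\binom{s+t}{s}
\]
such partitions. Ford, Mai and Sze \cite{fms} found that the self-conjugate
ones are counted by a single binomial coefficient.

Let $N(s,t)$ be the number of $(s,t)$-core partitions into distinct parts.
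Amdeberhan \cite{amdeberhan} conjectured that $N(s,s+1)$ is a Fibonacci
number, which was proved by Straub \cite{straub} and by Xiong \cite{xiong}.
More generally, Straub obtained a Fibonacci-type recurrence for $N(s,ds-1)$,
and Nath and Sellers \cite{ns} treated $N(s,ds+1)$. Straub's conjecture
$N(s,s+2)=2^{s-1}$, for odd $s$, was established by Yan, Qin, Jin and Zhou
\cite{yqjz}, with further proofs in \cite{zz-distinct,bny,paramonov}. These
formulas suggested the following problem, posed at the end of \cite{straub}.

\begin{problem}\label{prob}
Determine $N(s,t)$ for all coprime $s$ and $t$.
\end{problem}

The formulas for $N(s,ds\pm1)$ have since been extended to parts with larger
differences \cite{sahin,kravitz,bss}. The largest hook length \cite{ppx}, as
well as the largest length and size \cite{aydemir}, are now known for all
coprime pairs. Problem~\ref{prob} itself is described as wide open in
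\cite{zz-odd}, and we are not aware of an exact enumeration for any further
family in which both parameters grow.

All the solved families lie on lines, so we consider an arbitrary line
\[
  at-bs=r,
\]
where $a,b$ are coprime positive integers and $r\ne0$. We call $|r|$ the
\emph{index} of the line. Its integer points form a progression
$(s_n,t_n)=(s_0+an,t_0+bn)$, and its \emph{generating function} is
\[
  F(z)=\sum_n N(s_n,t_n)z^n ,
\]
summed over all $n\ge0$ for which $s_n,t_n$ are positive and coprime. The
choice of $(s_0,t_0)$ will not matter. The lines $t=ds\pm1$ have index one,
and the line $t=s+2$ has index two.

A power series is \emph{D-finite} if it satisfies a nontrivial linear
differential equation with polynomial coefficients. Equivalently, its
coefficients are \emph{P-recursive}, that is, they satisfy a nontrivial linear
recurrence with polynomial coefficients. The series is \emph{differentially
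algebraic} if it satisfies a nontrivial polynomial differential equation. Our
main result is that, for every slope, the problem can be solved by linear
recurrences up to index three, and that this fails at index four.

\begin{theorem}\label{thm:main}
Let $F(z)$ be the generating function of a line of any positive rational
slope.
\begin{enumerate}
\item If the index is $1$, then $F(z)$ is rational.
\item If the index is $2$ or $3$, then $F(z)$ is algebraic.
\item If the index is $4$, then $F(z)$ is differentially algebraic but not
D-finite.
\end{enumerate}
\end{theorem}

The last part shows that Problem~\ref{prob} has no solution of the expected
kind. To make this precise, start with binomial coefficients and powers of
constants, whose arguments are integer affine functions of $s$, $t$ and
summation indices. Apply finitely many additions, multiplications and
summations between integer affine limits, and divide the result by a
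polynomial in $s$ and $t$. We call such an expression a \emph{closed formula},
and we allow it to depend on the residues of $s$ and $t$ modulo a fixed
integer. The counts in \cite{anderson} and \cite{fms} are of this form.

\begin{corollary}\label{cor:main}
Let $0<\alpha<\beta$. No closed formula equals $N(s,t)$ for all sufficiently
large coprime $s,t$ with $\alpha<t/s<\beta$.
\end{corollary}

\begin{proof}
Binomial sums in one variable are P-recursive \cite{bls}. Hence a closed
formula is P-recursive along every arithmetic progression of pairs $(s,t)$ on
which it is defined. Now apply Theorem~\ref{thm:main} to a line $at-bs=4$ with
$\alpha<b/a<\beta$.
\end{proof}

The positive parts of Theorem~\ref{thm:main} are constructive. We work out two
cases, the first of which extends the count $2^{s-1}$.

\begin{theorem}\label{thm:explicit}
Let $d\ge1$, let $C=C(w)$ be the power series with $C=1+wC^{d+1}$, and put
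$T=C^{d+1}/(d+1-dC)-C^d$. Then
\begin{equation}\label{eq:two}
  \sum_{k\ge0}N\bigl(2k+1,\,d(2k+1)+2\bigr)w^k
  =\frac{C^{d+1}}{(d+1-dC)(1-wC^{2d})}.
\end{equation}
Moreover, if $3\nmid s$, then $N(s,ds+3)$ is the coefficient of $z^s$ in
\begin{equation}\label{eq:three}
  \frac1{1-z}+\frac{2T\Gamma-(C^{d+1}-1)/z+(C^d-1)z/(1-z)^2}{1-(C^d-1)\Gamma},
\end{equation}
where $w=z^3$ and $\Gamma=1/z+z/(1-z)$.
\end{theorem}

\begin{example}
For $d=1$, the series \eqref{eq:two} simplifies to $1/(1-4w)$. For $d=2$, it
begins with $1+6w+38w^2$. From \eqref{eq:three} we get
$N(s,s+3)=1,3,8,18,50,101$ for $s=1,2,4,5,7,8$. These values agree with the
table in \cite{straub}.
\end{example}

We prove Theorem~\ref{thm:explicit} in Section~\ref{sec:heights}, since it
shows the basic decomposition in a simple setting. In
Section~\ref{sec:strands}, we view a core on a line of index $m$ as $m$
lattice paths on a cylinder, and we prove the positive statements of
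Theorem~\ref{thm:main}. For $m\le3$, only one path at a time can make a long
excursion. For $m=4$, two opposite paths can do so together. We show in
Section~\ref{sec:four} that this produces arbitrarily high powers of a
logarithm in the singular expansion of $F(z)$.

We build on the abacus description of Paramonov \cite{paramonov} and on the
kernel method for paths below a line \cite{bf,bw}. The strategy of disproving
D-finiteness by a forbidden local expansion is that of Flajolet, Gerhold and
Salvy \cite{fgs}. That the reciprocal of a D-finite series is rarely D-finite
goes back to Harris and Sibuya \cite{hs}. In our case, the main work is to
show that the relevant denominator does not cancel.

\section{Heights and two explicit formulas}\label{sec:heights}

The following lemma restates the description in \cite{paramonov} in two
coordinates. Let $Q(x,y)=\lfloor(x+yt)/s\rfloor$.

\begin{lemma}\label{lem:heights}
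The $(s,t)$-core partitions into distinct parts are in bijection with the
functions $h\colon\Z^2\to\Z_{\ge0}$ that depend only on $x+yt$ modulo $s$ and
satisfy the following conditions.
\begin{enumerate}
\item[\rm(H1)] $h(0,0)=0$.
\item[\rm(H2)] $Q(x,y)-h(x,y)$ is weakly increasing in $y$.
\item[\rm(H3)] $h(x,y)\,h(x+1,y)=0$ for all $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be the set of first-column hook lengths of a partition, and let
$\Delta=\Z_{\ge0}\setminus\beta$. The partition is $t$-core exactly when
$\Delta+t\subseteq\Delta$. It has distinct parts exactly when $\beta$ contains
no two consecutive integers.

An $s$-core is determined by the numbers $h(i)$ of elements of $\beta$
congruent to $i$ modulo $s$, and these are arbitrary apart from $h(0)=0$. Put
$h(x,y)=h(x+yt)$. The least element of $\Delta$ congruent to $x+yt$ is
$x+yt-s(Q-h)(x,y)$, so $\Delta+t\subseteq\Delta$ is equivalent to (H2). If
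$h(i)$ and $h(i+1)$ are both positive, then neither residue is zero, and their
least positive representatives are consecutive elements of $\beta$. The
converse is clear, which gives (H3).
\end{proof}

We call $h$ the \emph{height}. A position is \emph{occupied} if its height is
positive, and \emph{vacant} otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $t=ds+r$ with $r\in\{2,3\}$. The cases $s<r$ are checked directly, so
assume $s>r$. Condition (H2) says that $h(i)\le h(i-r)+d$, except that $d$ is
replaced with $d+1$ for $0\le i<r$. Call a maximal progression $i,i+r,\ldots$
of occupied residues a \emph{run}. By (H3), the residues between consecutive
members of a run are vacant. A nonempty core therefore consists of a cyclic
sequence of runs, separated by gaps of $g\ge1$ vacant residues with $g\ne r-1$.

It is classical that $[w^k]C^c$ counts the integer sequences
$0\le S_1\le\cdots\le S_k$ with $S_j<(j-1)d+c$. Setting $S_j=jd-h_j$, we see
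that an ordinary run with $k$ members carries $[w^k]C^d$ choices of heights.
Next, suppose that the run has an exceptional member, preceded by $i$ others.
Then the bound on $S_j$ is larger by one for $j>i$. Splitting at the first use
of this freedom gives $\sum_{j=i}^k[w^j]C^d\cdot[w^{k-j}]C$ choices. For
$i=0$, this is $[w^k]C^{d+1}$. The sum over $0\le i<k$ is the coefficient of
$w^k$ in $C\cdot(wC^d)'-C^d$, which equals $T$.

Let $z$ mark residues and put $w=z^r$. An ordinary run together with an
adjacent gap has generating function $(C^d-1)\Gamma$, where
$\Gamma=\sum_g z^{g-r+1}$. Exactly one of the following cases applies.
\begin{enumerate}
\item The residues $0,\ldots,r-1$ lie in one gap. With an adjacent run, this
gap contributes $(C^d-1)z/(1-z)^2$.
\item The residue $1$ is occupied. Its run and the preceding gap contribute
$T\Gamma$.
\item We have $r=3$, and the residue $2$ is occupied. The contribution is
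$T\Gamma-(C^{d+1}-1)/z$, because (H1) forbids a run that starts at $2$ after a
gap of length one.
\end{enumerate}
The remaining runs and gaps contribute the factor $1/(1-(C^d-1)\Gamma)$, and
the empty partition adds $1/(1-z)$. For $r=3$, this is \eqref{eq:three}. For
$r=2$, we have $\Gamma=z/(1-z)$, and the total simplifies to
$(1+zT)/(1-zC^d)$. Its odd part gives \eqref{eq:two}.
\end{proof}

\section{Strands and transfer matrices}\label{sec:strands}

Fix a line of index $m=|r|\le4$. By symmetry, we may assume $a\le b$. Choose
$a',b'$ with $ab'-a'b=1$ and $0\le a'<a$, and write the points of the line as
\[
  s=an+a'r,\qquad t=bn+b'r .
\]
Then $\gcd(s,t)=\gcd(n,m)$. The vectors $(-r,a)$ and $(n,a')$ satisfy
$x+yt\equiv0\pmod s$ and span a lattice of index $s$. They therefore generate
the lattice of periods in Lemma~\ref{lem:heights}.

We work on the cylinder $\Z^2/(-r,a)\Z$ and call its elements \emph{sites}.
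The \emph{column} $x$ consists of the sites $(x,0),\ldots,(x,a-1)$. The
columns partition the cylinder, and we picture them from left to right. The
image of a vertical line is a \emph{strand}. There are $m$ strands, each made
up of the columns in one residue class modulo $m$. Condition (H2) acts along
strands. Condition (H3) says that neighboring columns are never occupied in
the same row.

Put $e=\lfloor(ax+ry)/s\rfloor$. Since $at=bs+r$, we have
$Q=\lfloor(by+e)/a\rfloor$. Define the \emph{level} of a site by
$v=by-a(Q-h)$. Then
\[
  v\equiv by\pmod a,\qquad h=\lfloor(v+e)/a\rfloor .
\]
Thus $h\ge0$ means that $v$ is at least the \emph{floor} $-e$, and the level
of a vacant site is determined. By (H2), as $y$ increases by one, the level
rises by $b$ and then falls by a nonnegative multiple of $a$.

For $n\ge40$, the columns $20\le x\le n-20$ form the \emph{bulk}. The floor is
$0$ there and on five further columns on either side. Translating the bulk by
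$(-n,-a')$ gives its \emph{left copy}, where the floor is $1$. The sites
between the left copy and the bulk form the \emph{seam}. The seam is finite
and contains the origin, and neither it nor the floor on it depends on $n$. On
each strand, the floor changes exactly once in the seam. The bulk and the seam
together form a fundamental domain for the period $(n,a')$.

We begin with a single strand. Let
\[
  \kappa=\frac{(a+b)^{a+b}}{a^ab^b}.
\]
Let $\cS$ be the vector space of sequences $f(k)$ that have an algebraic
generating function and an asymptotic expansion
$\kappa^{-k}f(k)\sim\sum_{j\ge0}c_jk^{-3/2-j}$. We write $f^*=c_0$. Constant
sequences and finitely supported sequences belong to $\cS$.

A \emph{path count} is the number $f(k)$ of level sequences on $ak+k_0$
consecutive sites of a strand, with prescribed levels at both ends and with a
constant floor. At finitely many sites, at fixed distances from an end, we
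allow the floor condition to be replaced with the condition that the level
lies in a given set. This set must be bounded below, and it must be finite or
contain all large integers. In this way, we can prescribe occupied and vacant
sites near the ends, or move the floor there.

\begin{lemma}\label{lem:path}
Every path count $f$ lies in $\cS$. Moreover, $f^*>0$ unless $f(k)=0$ for all
large $k$.
\end{lemma}

\begin{proof}
The indicator function of a modified condition is a finite signed sum of point
masses, possibly plus the indicator function of the floor condition. Expand,
cut at the point masses, and strip the forced steps at any endpoint below the
floor. For large $k$, this writes $f$ as an integer combination of shifts of
sequences that count walks with steps $+b$ and $-a$, from a fixed $i\ge0$ to a
fixed $j\ge0$, staying nonnegative. Let $E(z)$ count such walks by length.

With $P(\xi)=\xi^b+\xi^{-a}$, factor
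\[
  1-zP(\xi)=c(z)\prod_{l=1}^a(1-\xi_l/\xi)\prod_{l=1}^b(1-\xi/\zeta_l),
\]
where the roots $\xi_l$ tend to $0$ and the roots $\zeta_l$ tend to $\infty$
as $z\to0$. The kernel method, or Wiener--Hopf factorization, expresses
$c(z)E(z)$ as a polynomial in the coefficients of the two products (see
\cite{bf,bw}). So $E$ is algebraic.

Let $\tau>0$ minimize $P$, so that $P(\tau)^{a+b}=\kappa$. For
$|z|\le1/P(\tau)$, the circle $|\xi|=\tau$ separates the two groups of roots
unless $z^{a+b}=1/\kappa$. In that case, exactly one root from each group lies
on the circle, and they form a double root. The length of our walks is
determined modulo $a+b$. Hence $E(z)=z^{l_0}\tilde E(z^{a+b})$, where
$\tilde E(w)$ is analytic for $|w|\le1/\kappa$ except at $1/\kappa$, and near
that point it is analytic in $\sqrt{1-\kappa w}$. Singularity analysis
\cite[Chapter~VI]{fs} now gives $f\in\cS$.

Finally, suppose $f(k)>0$ for some large $k$. At a middle site, we may insert
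any walk with $aj$ up-steps and $bj$ down-steps that never falls below its
starting level. Every word in these steps has a rotation with that property.
Therefore $f(k+j)\ge\binom{(a+b)j}{aj}/((a+b)j)$, which has order
$\kappa^jj^{-3/2}$.
\end{proof}

Now let $2\le m\le4$. We group the strands, and with them the columns, into
\emph{classes}. If $m\le3$, each strand is a class. If $m=4$, the classes are
the even and the odd columns. Let $\mu\in\{1,2\}$ be the number of strands in
a class. Strands of the same class are not neighbors. On the other hand, (H3)
shows the following.
\begin{quote}
$(*)$\quad If the column $x$ is nonempty, then every strand outside its class
has a vacant site in the column $x-1$ or $x+1$.
\end{quote}

A nonempty column $x$ of the bulk is a \emph{switch} if the nearest nonempty
column $x'<x$ of the bulk exists and lies in another class. Its \emph{window}
consists of the columns $x-5,\ldots,x+1$. Every strand has a vacant site in
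the window. Indeed, if $x'\ge x-4$, we apply $(*)$ to $x$ and $x'$, and
otherwise the columns $x-4,\ldots,x-1$ are empty. The \emph{cut} at $x$
consists of the rightmost vacant site of each strand in the window. Along each
strand, the cuts of successive switches move weakly to the right.

The \emph{state} of a switch records $x$ modulo $m$ and the occupied sites in
its window. As states, we admit all such data that obey (H3), have a nonempty
column $x$, and have a vacant site on every strand. There are finitely many.

Once the occupied sites are given, the heights on the two sides of a vacant
site are independent. This leads to two matrices indexed by states.
\begin{itemize}
\item The coefficient of $z^\ell$ in $M(z)_{\omega\omega'}$ counts the
fillings between consecutive switches $x$ and $x+\ell$ with states $\omega$
and $\omega'$. That is, we first choose the occupied sites in the columns
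$x-5,\ldots,x+\ell+1$, subject to (H3) and to both states. All nonempty
columns among $x,\ldots,x+\ell-1$ must lie in the class of $x$, and $x+\ell$
must not. We then choose the heights between the two cuts.
\item Likewise, $M^\#(z)_{\omega'\omega}$ counts the fillings from the last
switch $n-\ell$ of the left copy, with state $\omega'$, across the seam to the
first switch $\ell'$ of the bulk, with state $\omega$. They are weighted by
$z^{\ell+\ell'}$ and obey (H1). From the last switch on, the left copy is
occupied in one class only. Before the first switch, the bulk is occupied in
exactly one class, which is not that of $\ell'$. We keep only the terms with
$\gcd(n,m)=1$, a condition that is decided by $\ell$ and $\omega'$.
\end{itemize}
Fillings with matching states glue uniquely, and every height function with a
switch arises exactly once. Hence
\begin{equation}\label{eq:trace}
  F(z)=F_0(z)+\tr\Bigl(M^\#(z)\,\bigl(I-M(z)\bigr)^{-1}\Bigr),
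\end{equation}
where $F_0$ counts the height functions without a switch, together with those
for $n<40$.

To describe the entries, call an array $A(i,j)$, with $i,j\ge0$, \emph{split}
if $A(i,j)=f(i)g(j)$ with $f,g\in\cS$. Call it \emph{crossing} if it is
nonnegative, both $A(0,\cdot)$ and $A(\cdot,0)$ lie in $\cS$, and there are
path counts $f,g$ with
\begin{equation}\label{eq:crossing}
  A(i,j)-A(i+1,j-1)=f(i)g(j)\qquad(j\ge1).
\end{equation}

\begin{lemma}\label{lem:entries}
The series $F_0$ and the entries of $M$ are finite linear combinations of
series
\[
  z^{n_0}\sum_{k\ge0}f_1(k)\cdots f_\mu(k)\,z^{mk},\qquad f_l\in\cS .
\]
The entries of $M^\#$ are finite linear combinations of series
\[
  z^{n_0}\sum_{i,j\ge0}A_1(i,j)\cdots A_\mu(i,j)\,z^{m(i+j)},
\]
where each $A_l$ is split or crossing. The terms in which all $A_l$ are
crossing have positive coefficients.
\end{lemma}

\begin{proof}
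Consider an entry of $M$ and a large $\ell=mk+n_0$. Between the two windows,
the $\mu$ strands of one class are free and all others are vacant. The
coefficient of $z^\ell$ is therefore a constant times a product of $\mu$ path
counts.

For $F_0$, fix the residue of $n$ modulo $m$ and the class that may be
occupied in the bulk. Since $n$ is coprime to $m$, translation by $(n,a')$
changes this class. So each free strand is vacant in the two neighboring
copies of the bulk. Fixing the occupied sites in the seam and in the adjacent
columns again leaves $\mu$ path counts. A multiple count of the empty bulk is
corrected by a constant sequence.

For $M^\#$, write $\ell=mi+\ell_0$ and $\ell'=mj+\ell_0'$ with large
$\ell_0,\ell_0'$. Fix the class used before the first switch, and fix the
occupied sites in the seam and in the two adjacent columns. We allow the bulk
to be empty before the first switch, and we subtract that case separately. The
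subtracted term is a product of split arrays.

If the free strands to the left and to the right of the seam are different, we
obtain $\mu$ path counts in $i$ and $\mu$ path counts in $j$. These form $\mu$
split arrays. Otherwise, $\mu$ strands are free on both sides. On each of
them, replace every condition ``occupied'' among the sites just fixed with
``arbitrary minus vacant''. A term with a vacant site is split. At most one
term has no vacant site, and it has the sign $+$. It is the number $A(i,j)$ of
level sequences with the end conditions imposed by the two states, with floor
$1$ on the left and floor $0$ on the right.

This array is crossing. Indeed, $A(0,\cdot)$ and $A(\cdot,0)$ are path counts.
Passing from $(i,j)$ to $(i+1,j-1)$ moves the change of floor to the right by
$a$ sites. Exactly one of these sites has $y\equiv0\pmod a$, and it is the
only one that can have level $0$. The sequences that are lost have level $0$
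at this site, levels at least $1$ to its left, and levels at least $0$ to its
right. Cutting them there gives \eqref{eq:crossing}.

For each of the finitely many smaller values of $\ell$ or $\ell'$, the free
strands give path counts in the other variable. These terms are products of
split arrays with a finitely supported factor.
\end{proof}

\begin{proof}[Proof of the positive statements in Theorem~\ref{thm:main}]
Let $m=1$. Two neighboring columns cannot both be fully occupied, so the
distance between vacant sites on the strand is bounded. By (H2), the heights
are bounded independently of $n$. Hence $N(s,t)=\tr(X^{n-40}Y)$ for fixed
finite matrices $X$ and $Y$, and $F$ is rational.

For a crossing array, let $\hat A(p,q)=\sum A(i,j)p^iq^j$. By
\eqref{eq:crossing},
\[
  \hat A(p,q)-\hat A(p,0)-\frac qp\bigl(\hat A(p,q)-\hat A(0,q)\bigr)
  =\sum_{i\ge0}f(i)p^i\sum_{j\ge1}g(j)q^j .
\]
So $\hat A$ is algebraic, as it also is for a split array. If $m\in\{2,3\}$,
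then $\mu=1$. All series in Lemma~\ref{lem:entries} are then algebraic, and so
is $F$ by \eqref{eq:trace}.

If $m=4$, these series arise from algebraic series by a Hadamard product and a
specialization, so they are D-finite \cite{lipshitz}. By \eqref{eq:trace}, $F$
is a rational function of D-finite series. It is therefore differentially
algebraic.
\end{proof}

\section{Lines of index four}\label{sec:four}

From now on, $m=4$ and $\rho=\kappa^{-1/2}$. It remains to prove the following
statement.

\begin{theorem}\label{thm:four}
The generating function of a line of index four is not D-finite.
\end{theorem}

\begin{example}
On the line $t=s+4$, the columns are single sites and $\rho=1/2$. Between two
switches at distance $2k+1$, there are $k$ free sites on two strands, the
first of which is occupied. They can be filled in $P_k-P_{k-1}$ ways, where
$P_k$ is the product of the Catalan numbers with indices
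$\lfloor k/2\rfloor+1$ and $\lceil k/2\rceil+1$. Since $P_k$ has order
$4^kk^{-3}$, the generating function of these fillings contains the term
$(1-2z)^2\log(1-2z)$. The inverse in \eqref{eq:trace} then produces all powers
of this term.
\end{example}

To rule out cancellation, we need two things. The series $\sum_jM(\rho)^j$
must converge, so that its sum is a nonnegative matrix. We must also identify
the dominant logarithm contributed by the seam. We begin with an inequality
for lattice paths below an arbitrary boundary. Its proof is a discrete energy
estimate.

\begin{lemma}\label{lem:energy}
Let $0=Q_0\le Q_1\le\cdots$ be integers, and let $\frac12\le p<1$. Let $W_k$
count the integer sequences $0\le S_1\le\cdots\le S_k$ with $S_j\le Q_j$, and
put $U_k=W_k(1-p)^kp^{Q_k}$. Then $\sum_{k\ge1}U_k^2<1$.
\end{lemma}

\begin{proof}
Run a random lattice path from the origin, with north steps of probability $p$
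and east steps of probability $1-p$. Kill it when it leaves the region
$\{(k,S):0\le S\le Q_{k+1}\}$. Let $\pi_n(S)$ be the probability that it is
alive at $(n-S,S)$ after $n$ steps. Before killing, the next distribution is
$p\,\pi_n(S-1)+(1-p)\pi_n(S)$, whose squared $\ell^2$-norm equals
\[
  \|\pi_n\|^2-p(1-p)\sum_{S\in\Z}\bigl(\pi_n(S)-\pi_n(S-1)\bigr)^2 .
\]
The support of $\pi_n$ is an interval starting at $0$. In the last sum, we
keep only the two terms at its ends. The lower one is
$\pi_n(0)^2=(1-p)^{2n}$. Over all $n$, these terms account for a loss of
$(1-p)/(2-p)$.

As $n$ varies, the upper end visits each point $(k,Q_k+j)$ with
$0\le j\le q_k:=Q_{k+1}-Q_k$ exactly once, and the value there is $p^jU_k$.
(Here $U_0=1$.) In addition, killing removes one entry $p^{q_k+1}U_k$ for each
$k$. The loss belonging to $k$ is thus at least
\[
  U_k^2\Bigl(p(1-p)\sum_{j=0}^{q_k}p^{2j}+p^{2q_k+2}\Bigr)
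  =U_k^2\,\frac{p+p^{2q_k+2}}{1+p}>U_k^2\,\frac p{1+p}.
\]
The total loss is at most $\|\pi_0\|^2=1$. Consequently,
\[
  \sum_{k\ge0}U_k^2<\frac{1+p}{p(2-p)}\le2,
\]
where the last inequality is equivalent to $(2p-1)(1-p)\ge0$.
\end{proof}

\begin{lemma}\label{lem:converge}
The series $R=\sum_{j\ge0}M(\rho)^j$ converges.
\end{lemma}

\begin{proof}
Consider the cylinder with floor $0$ everywhere, so that
$Q(y)=\lfloor by/a\rfloor$. Let $Z(\ell)$ count the height functions on it
that satisfy (H2) and (H3) and are supported on $\ell+7$ given consecutive
columns. Fix the first and last state of a chain of fillings of total length
$\ell$, and extend its heights by zero beyond the outer cuts. The resulting
function determines the chain. It therefore suffices to show that
$\sum_\ell Z(\ell)\rho^\ell<\infty$.

Let $H_k$ be the finite set of height sequences on one strand that satisfy
(H2) and are supported on the rows $1,\ldots,ak$. Let $G_k$ be the symmetric
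matrix on $H_k$ whose entry is $1$ if the two supports are disjoint, and $0$
otherwise. Take $k=\lfloor\ell/4\rfloor+5$. After a translation, a function
counted by $Z(\ell)$ is given by five sequences
$h(0,\cdot),\ldots,h(4,\cdot)\in H_k$ with consecutive supports disjoint. The
last one is the shift $\phi h$ of the first one $h$ by $a$ rows. Since $G_k^4$
is positive semidefinite,
\[
  Z(\ell)\le\sum_hG_k^4(h,\phi h)
  \le\sum_h\tfrac12\bigl(G_k^4(h,h)+G_k^4(\phi h,\phi h)\bigr)\le\tr G_k^4 ,
\]
where the sums run over all $h$ with $h,\phi h\in H_k$.

The trace counts the quadruples $(h^0,h^1,h^2,h^3)$ in which the supports of
$h^0,h^2$ are disjoint from those of $h^1,h^3$. For each quadruple, we can cut
the rows into nonempty intervals $J_1,\ldots,J_l$ that are used alternately by
the even pair only and by the odd pair only. If $W(J)$ counts the height
sequences supported on $J$, it follows that
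\[
  \tr G_k^4\le2\sum_{l\ge1}\ \sum_{J_1,\ldots,J_l}W(J_1)^2\cdots W(J_l)^2 .
\]

Put $p=b/(a+b)\ge\frac12$, and give the row $y$ the weight
$(1-p)p^{Q(y)-Q(y-1)}$. Any $a$ consecutive rows have total weight $1/\kappa$.
Let $U(J)$ be $W(J)$ times the product of the weights of the rows of $J$. Fix
the left endpoint $y_0+1$ of $J$, and substitute
$S_j=(Q-h)(y_0+j)-Q(y_0)$. The numbers $U(J)$ then become the numbers $U_k$ of
Lemma~\ref{lem:energy}. As there are only $a$ residues $y_0$, there is
$\sigma<1$ such that $\sum_JU(J)^2\le\sigma$ for every left endpoint. Hence
\[
  \sum_{k\ge1}\kappa^{-2k}\tr G_k^4\le2\sum_{l\ge1}\sigma^l<\infty .
\]
Since $\rho^4=\kappa^{-2}$, this proves the claim.
\end{proof}

We turn to the seam. Let $\cP$ be the set of sequences that have a complete
asymptotic expansion in decreasing powers $k^\gamma$ with
$\gamma\in\frac12\Z$.

\begin{lemma}\label{lem:seam}
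Let each of $A_1,A_2$ be split or crossing. For $k$ of either parity, there
are $p_0,p_1\in\cP$ such that
\[
  \kappa^{-2k}\sum_{i+j=k}A_1(i,j)A_2(i,j)=p_0(k)+p_1(k)\log k ,
\]
with $p_0(k)=O(k^{-2})$ and $p_1(k)=ck^{-3}+O(k^{-7/2})$. If both arrays are
crossing, then $c=8f_1^*g_1^*f_2^*g_2^*$ in the notation of
\eqref{eq:crossing}. Otherwise, $c=0$.
\end{lemma}

\begin{proof}
Throughout, we divide $A(i,j)$, $f(i)$ and $g(j)$ by $\kappa^{i+j}$,
$\kappa^i$ and $\kappa^j$, respectively.

We first prove that the expansion exists. Call a function $\Phi(i,k)$, defined
for $0\le i\le2k/3$, \emph{tame} if, for every $K$, it is a finite sum of
terms
\[
  k^\gamma p(i)\chi(i/k),\qquad
  \gamma\in\tfrac12\Z,\quad p\in\cP,\quad\chi\in C^\infty[0,\tfrac23],
\]
up to a uniform error $O(k^{-K})$. Products of tame functions are tame, and
$g(k-i)$ is tame for $g\in\cP$. We claim that
\begin{equation}\label{eq:tame}
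  \sum_{l<i}p(l)\chi(l/k)=\Phi(i,k)+q(k)\log(i+1)
\end{equation}
with $\Phi$ tame and $q\in\cP$, and that $q=0$ if the expansion of $p$
contains no integer exponent.

To see this, fix $K$ and write
$\chi(\xi)=\sum_{\nu<J}\chi_\nu\xi^\nu+\xi^J\tilde\chi(\xi)$ with $J$ large.
The polynomial part contributes $\chi_\nu k^{-\nu}\sum_{l<i}l^\nu p(l)$. By
the Euler--Maclaurin formula, the inner sum is a sequence in $\cP$ plus a
multiple of $\log(i+1)$. That multiple is the coefficient of $l^{-1}$ in the
expansion of $l^\nu p(l)$. In the remaining part, we replace $p(l)$ with its
terms $l^\gamma$ for $\gamma>-K-1$, at the cost of an error $O(k^{-K})$. This
leaves sums $k^\gamma\sum_{l<i}\psi(l/k)$ with
$\psi(\xi)=\xi^{J+\gamma}\tilde\chi(\xi)$. For large $J$, arbitrarily many
derivatives of $\psi$ exist and vanish at $0$. Up to $O(k^{-K})$, the
Euler--Maclaurin formula expresses these sums through powers of $k$, the
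integral $\int_0^{i/k}\psi$, and the derivatives of $\psi$ at $i/k$. The
integral and the derivatives are half-integral or integral powers of $i/k$
times smooth functions of $i/k$. This proves \eqref{eq:tame}.

For a split array, $A(i,k-i)$ is clearly tame. For a crossing array,
\[
  A(i,k-i)=A(0,k)-\sum_{l<i}f(l)g(k-l)
\]
is tame by \eqref{eq:tame}, because $f$ has no integer exponents. Hence
$A_1A_2$ is tame. A second application of \eqref{eq:tame} shows that its sum
over $i\le k/2$ lies in $\cP+\cP\log k$, for each parity of $k$. The sum over
$j<k/2$ is treated in the same way, starting from $A(k,0)$.

It remains to find the leading terms. Let $i,j\ge1$, $k=i+j$ and
$\delta=(k\min(i,j))^{-3/2}$. A split array is $O(\delta)$. A crossing array
is at most $A(0,k)=O(k^{-3/2})$. So if one of the arrays is split, the whole
sum is $O(k^{-3})$.

For a crossing array, let $\bar A(k)=A(\lfloor k/2\rfloor,\lceil k/2\rceil)$.
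By tameness, this sequence lies in $\cP$ for each parity. Summing
\eqref{eq:crossing} from the middle and comparing with an integral gives
\begin{align*}
  A(i,j)&=\bar A(k)+f^*g^*\int_i^{k/2}\frac{d\xi}{(\xi(k-\xi))^{3/2}}+O(\delta)\\
        &=\bar A(k)+2f^*g^*\frac{j-i}{k^2\sqrt{ij}}+O(\delta).
\end{align*}
We multiply two such expressions and sum over $i$. The mixed terms cancel by
antisymmetry, and
\[
  \sum_{i=1}^{k-1}\frac{(j-i)^2}{ij}
  =\sum_{i=1}^{k-1}\Bigl(\frac ki+\frac kj-4\Bigr)=2k\log k+O(k).
\]
The result is
$k\bar A_1(k)\bar A_2(k)+8f_1^*g_1^*f_2^*g_2^*k^{-3}\log k+O(k^{-3})$. The
first term lies in $\cP$ and is $O(k^{-2})$, as required.
\end{proof}

The last ingredient is a standard property of linear differential equations.
Write
\[
  z=\rho e^{-u},\qquad L=\log(1/u).
\]

\begin{lemma}\label{lem:logs}
Suppose that, as $u\to0^+$, a D-finite function has an asymptotic expansion
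$\sum_{\gamma\ge0}u^\gamma\varphi_\gamma(L)$ that may be differentiated
termwise, where $\gamma\in\frac12\Z$ and the $\varphi_\gamma$ are polynomials.
Then the degrees of the $\varphi_\gamma$ are bounded.
\end{lemma}

\begin{proof}
In terms of $\theta=u\,d/du$, the differential equation is given by an
operator $\sum_{j\ge0}u^jP_j(\theta)$ with polynomials $P_j$ and $P_0\ne0$.
Comparing coefficients gives
\[
  P_0(\gamma-\partial_L)\varphi_\gamma
  =-\sum_{j\ge1}P_j(\gamma-j-\partial_L)\varphi_{\gamma-j}.
\]
So the degree of $\varphi_\gamma$ exceeds the largest earlier degree by at
most the multiplicity of $\gamma$ as a root of $P_0$. These multiplicities
have a finite sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We use the usual correspondence between the expansions of a sequence $c_k$ and
of $\sum c_ke^{-ku}$, which follows from the expansion of polylogarithms
\cite[Section~VI.8]{fs} and holds equally on arithmetic progressions. Apart
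from a power series in $u$, a term $k^{-\gamma}\log^jk$ with $\gamma>1$
contributes $u^{\gamma-1}$ times a polynomial in $L$. This polynomial has
degree $j$ if $\gamma\notin\Z$. If $\gamma\in\Z$, it has degree $j+1$, and its
leading coefficient has the sign $(-1)^{\gamma-1}$. The resulting expansions
may be differentiated termwise, because the same reasoning applies to $kc_k$.

Give the monomial $u^\gamma L^j$ the \emph{weight} $\gamma-2j$. A product of
two sequences in $\cS$, divided by $\kappa^{2k}$, has an expansion in
$k^{-3},k^{-4},\ldots$. By Lemma~\ref{lem:entries}, the expansion of $F_0$
therefore has degree at most one in $L$, and
\[
  M=M(\rho)+B\,u^2L+(\text{terms of positive weight}).
\]
The matrix $B$ is nonnegative, because the coefficients of $M$ are. By
Lemmas~\ref{lem:entries} and~\ref{lem:seam},
\[
  M^\#=B^\#u^2L^2+(\text{terms of weight greater than $-2$}).
\]
Only products of two crossing arrays contribute to $B^\#$, so this matrix is
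nonnegative as well.

By Lemma~\ref{lem:converge}, the matrix $I-M(\rho)$ has the inverse $R$, and
$R\ge I$ entrywise. It follows that
\[
  (I-M)^{-1}=\sum_{j\ge0}R(BR)^j(u^2L)^j+(\text{terms of positive weight}).
\]
Thus $F$ has an expansion as in Lemma~\ref{lem:logs}. By \eqref{eq:trace}, the
coefficient of $u^{2j+2}L^{j+2}$ in it is
\begin{equation}\label{eq:coefficient}
  \tr\bigl(B^\#R(BR)^j\bigr)\ge\tr\bigl(B^\#B^j\bigr).
\end{equation}

For $i\in\{0,1\}$, let $\omega_i$ be the state with $x\equiv i\pmod4$ in which
$(x,0)$ is the only occupied site of the window. Since $b\ge a$, this site may
have height one while the rest of its strand is vacant. The path counts for
the fillings between $\omega_0$ and $\omega_1$ are therefore not eventually
zero. By Lemma~\ref{lem:path}, both $B_{\omega_0\omega_1}$ and
$B_{\omega_1\omega_0}$ are positive.

Next, consider $M^\#_{\omega_0\omega_0}$. The last switch is even and $n$ is
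odd, so the free strands in the left copy are the odd strands. The first
switch is even, so the free strands before it are the odd ones too. Let the
odd strands be fully occupied, and the even strands vacant, in the seam and in
the adjacent columns. This choice obeys (H1) and (H3). In the proof of
Lemma~\ref{lem:entries}, it gives rise to a product of two crossing arrays.
The four path counts in \eqref{eq:crossing} are not eventually zero, as one
sees by giving every unprescribed site the lowest admissible level. Hence
$B^\#_{\omega_0\omega_0}>0$, by Lemmas~\ref{lem:path} and~\ref{lem:seam}.

We conclude that \eqref{eq:coefficient} is positive for every even $j$. The
expansion of $F$ thus contains arbitrarily high powers of $L$, and $F$ is not
D-finite by Lemma~\ref{lem:logs}.
\end{proof}

\section{Conclusion}

We have counted $(s,t)$-core partitions into distinct parts on all lines of
index at most four, and we have shown that Problem~\ref{prob} has no answer in
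the form of a closed formula. Every coprime pair lies on a line of index one,
so each value $N(s,t)$ belongs to a linear recurrent sequence, as in Straub's
theorem. By Corollary~\ref{cor:main}, these sequences cannot be assembled into
an analog of Anderson's count.

We have not determined the nature of the generating function on lines of index
five or more. There, the strands can no longer be grouped into classes that
exclude each other, and we have no finite matrix to put in \eqref{eq:trace}.
Simultaneous long excursions still occur, which suggests the following
conjecture.

\begin{conjecture}
The generating function of a line is D-finite if and only if its index is at
most three.
\end{conjecture}

Straub also asked about $(s,t)$-core partitions into odd parts. For $t=s+1$,
Johnson \cite{johnson} determined their number, and the generating function is
algebraic. It is natural to ask whether this problem has a similar threshold.

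\end{document}
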